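\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\CO}{\mathcal C}
\newcommand{\WW}{\mathbf W}
\newcommand{\VV}{\mathbf V}
\newcommand{\NN}{\mathbf N}
\newcommand{\PP}{\mathbf P}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corr}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\title[Codimension growth of Poisson algebras]{Codimension growth of Poisson PI-algebras\\ by lowering the degree of an identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2000]{17B63, 17B01, 17B30, 16R10}
\keywords{Poisson algebras; codimension growth; weak identities; complexity functions}

\begin{abstract}
V.~Petrogradsky proved that the complexity function of a Poisson algebra with a Lie identity of degree $m$
is dominated by a tower of $m-1$ exponentials, and deduced a subfactorial bound for the codimensions.
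We give a short proof over an arbitrary field, by induction on the degree.
Deleting a first letter from an identity lowers its degree by one and yields a differential inequality, and the tower comes from iterating this inequality.
No basis of a free Lie algebra and no ordering of words is used.
We also shorten the derivation of the codimension growth of Lie polynilpotent Poisson algebras from that of polynilpotent Lie algebras.
\end{abstract}
\maketitle

Codimensions measure how much of a free algebra survives a system of identities.
Upper bounds for them are usually found by describing which monomials the identities allow one to rewrite, and counting the others.
For Poisson algebras with a Lie identity, we show that one can instead compare an identity with a shorter one.

The ground field $K$ is arbitrary and $X$ is a countably infinite set of variables.
Long brackets are left-normed.
The $j$-fold iterates of $\ln$ and $\exp$ are written $\ln^{(j)}$ and $\exp^{(j)}$.
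For real power series, $F\preceq G$ means that no coefficient of $F$ exceeds the corresponding coefficient of $G$.

\section{Introduction: Codimension growth of Lie and Poisson PI-algebras}

\subsection{Codimensions}
For a variety $\VV$ of algebras, the {\it codimension} $c_n(\VV)$ is the dimension of the span of the multilinear monomials
in $n$ given generators of its free algebra. The {\it complexity function} is
$$\CO(\VV,z)=\sum_{n\ge0}\frac{c_n(\VV)}{n!}z^n.$$
In a proper variety of associative algebras the codimensions grow at most exponentially (A.~Regev~\cite{Regev}).

\subsection{Lie PI-algebras}
For Lie algebras the growth can be faster.
By results of A.~Grishkov~\cite{Grishkov} and Yu.~Razmyslov~\cite{Razmyslov}, the complexity function of a proper variety is still entire.
V.~Petrogradsky~\cite{Pe95,Pe97} measured this growth by the functions $n!/(\ln^{(j)}n)^{n/\alpha}$; see the survey~\cite{Pe22}.

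His basic examples are the {\it polynilpotent} varieties $\NN_{s_q}\cdots\NN_{s_1}$, where the $s_i$ are positive integers.
A Lie algebra lies in this variety if it has ideals $L=L_1\supset\dots\supset L_{q+1}=0$ with each $L_i/L_{i+1}$ nilpotent of class at most $s_i$.
Such an algebra is solvable.

\begin{Th}[Petrogradsky~\cite{Pe97}]\label{TLie}
Let $\VV=\NN_{s_q}\cdots\NN_{s_1}$ with $q\ge3$. Then
$$
\lim_{r\to+\infty}\frac{\ln^{(q-1)}\CO(\VV,r)}{r^{s_1}}=\frac{s_2}{s_1},\qquad
c_n(\VV)=\frac{n!}{(\ln^{(q-2)}n)^{n/s_1}}\Big(\frac{s_2+o(1)}{s_1}\Big)^{n/s_1}.
$$
\end{Th}

\subsection{Poisson algebras}
A {\it Poisson algebra} is a commutative associative algebra with unit, carrying a Lie bracket such that $\{ab,c\}=a\{b,c\}+b\{a,c\}$.
The study of their identities goes back to D.~Farkas~\cite{Farkas}; see also~\cite{MPR}.
A {\it nontrivial Lie identity} is one given by a nonzero element of the free Lie algebra.
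Identities of other kinds may leave the codimensions as large as $(n-1)!$, see~\cite{Ratseev,Pe21}.
If $\VV$ is a variety of Lie algebras, $\PP\VV$ consists of the Poisson algebras that lie in $\VV$ as Lie algebras.

\section{Main results: Short proofs of the bounds for Poisson algebras}

Define entire functions with nonnegative Taylor coefficients by
$$E_1(z)=1,\qquad E_{d+1}(z)=\exp(zE_d(z)),\quad d\ge1.$$
Thus $E_m(z)=\exp(z\exp(\cdots(z\exp z)\cdots))$, with $m-1$ exponentials.
Our main purpose is a new proof of the following theorem.

\begin{Th}[{\cite[Theorem 2.1]{Pe21}}]\label{Tmain}
Suppose that a nontrivial Lie identity of degree $m\ge3$ holds in a variety $\WW$ of Poisson algebras. Then
\begin{enumerate}
\item $\CO(\WW,z)\preceq E_m(z)$;
\item $c_n(\WW)\le \dfrac{n!}{(\ln^{(m-2)}n)^n}(1+o(1))^n$ as $n\to\infty$.
\end{enumerate}
\end{Th}

The proof in~\cite{Pe21}, the only earlier one known to us, follows Razmyslov's method.
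It rewrites Lyndon--Shirshov monomials in terms of $m$-Lie indecomposable words, enumerates these words,
passes to the symmetric algebra, and applies a Hadamard-type formula for entire functions of infinite order.

We replace the rewriting and the enumeration by Lemma~\ref{Lkey}.
It attaches to a polynomial $f$ a polynomial $g$ of smaller degree whose generating functions satisfy $F_f'\preceq F_fF_g$.
The passage to Poisson algebras is one more inequality of the same form, and the asymptotic bound follows by evaluating the series at one point.
The proof occupies Sections~\ref{Sseries} and~\ref{Supper}, and quotes nothing except the linearization of identities.

Two ingredients come from Razmyslov's method: the use of weak identities, and cutting a word at a marked letter.
Cutting indecomposable words at their largest letter gives a recurrence of the same shape as ours,
see \cite[1.2.1]{Razmyslov} and \cite[Section~4]{Pe21}.
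The point of Lemma~\ref{Lkey} is that, once the identity is allowed to change, the recurrence holds for the codimensions themselves, so those words are not needed.

We also reprove the companion result.

\begin{Th}[{\cite[Theorem 2.2]{Pe21}}]\label{Tpoly}
For $q\ge3$ and positive integers $s_1,\dots,s_q$,
$$
c_n(\PP\NN_{s_q}\cdots\NN_{s_1})=\frac{n!}{(\ln^{(q-2)}n)^{n/s_1}}\Big(\frac{s_2+o(1)}{s_1}\Big)^{n/s_1},\qquad n\to\infty.
$$
\end{Th}

As in~\cite{Pe21}, this is deduced from Theorem~\ref{TLie} and a nilpotence theorem of S.~Siciliano and H.~Usefi~\cite{SU}.
In Section~\ref{Ssolv} we include a short proof of the nilpotence theorem,
and a crude count takes the place of the complexity function of centre-by-metabelian Lie algebras.

\section{Two facts on fast growing series}\label{Sseries}

All series in this section have nonnegative coefficients.

\begin{Lemma}\label{Ltower}
\begin{enumerate}
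\item If $G(0)\le1$ and $G'\preceq GE_d$, then $G\preceq E_{d+1}$.
\item If $d\ge2$, then $\ln^{(d-1)}E_d(r)\sim r$ as $r\to+\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) We have $E_{d+1}(0)=1$ and $E_{d+1}'=E_{d+1}(E_d+zE_d')\succeq E_{d+1}E_d$.
So if the coefficients of $G$ are bounded by those of $E_{d+1}$ up to degree $n$, the same holds in degree $n+1$.

(2) We have $\ln E_2(r)=r$. For $d\ge 2$, since $\ln E_d(r)\ge r$,
$$\ln\ln E_{d+1}(r)=\ln r+\ln E_d(r)\sim\ln E_d(r).$$
Take $d-2$ further logarithms and use induction.
\end{proof}

The next lemma is the elementary half of \cite[Theorem 4.2]{Pe97}.

\begin{Lemma}\label{Lcoef}
Let $G(z)=\sum g_nz^n$, let $j\ge1$ and $\sigma,\lambda>0$.
If $G(r)\le\exp^{(j+1)}\big((\sigma+o(1))r^\lambda\big)$ as $r\to+\infty$, then
$$g_n\le\Big(\frac{\sigma+o(1)}{\ln^{(j)}n}\Big)^{n/\lambda},\qquad n\to\infty.$$
\end{Lemma}
\begin{proof}
Fix $\varepsilon>0$ and define $r$ by $(\sigma+\varepsilon)r^\lambda=\ln^{(j)}(\varepsilon n)$.
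For large $n$ we get $g_nr^n\le G(r)\le e^{\varepsilon n}$, whence
$g_n^{\lambda/n}\le e^{\varepsilon\lambda}(\sigma+\varepsilon)/\ln^{(j)}(\varepsilon n)$.
Now $\ln^{(j)}(\varepsilon n)\sim\ln^{(j)}n$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Upper bounds by lowering the degree}\label{Supper}

\subsection{Weak identities}
Let $A$ be the free associative algebra with unit on $X$, and $L\subset A$ the Lie subalgebra generated by $X$.
For a finite set $S\subset X$, let $A_S$ be the span of the $|S|!$ multilinear words in $S$; in particular $A_\emptyset=K$.

Take a nonzero multilinear associative polynomial $f(Y_1,\dots,Y_d)$, $d\ge1$.
Let $I(f)$ be the two-sided ideal of $A$ generated by all $f(l_1,\dots,l_d)$ with $l_i\in L$. Put
$$a_n(f)=\dim A_S/(A_S\cap I(f)),\quad |S|=n;\qquad F_f(z)=\sum_{n\ge0}\frac{a_n(f)}{n!}z^n.$$
The ideal $I(f)$ is spanned by the multihomogeneous elements $b\,f(l_1,\dots,l_d)\,c$, where $b,c$ are words and the $l_i$ are Lie monomials.
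Hence $A_S\cap I(f)$ is spanned by those of them that lie in $A_S$.

\begin{Lemma}\label{Lkey}
If $f$ has degree $d\ge2$, there is a nonzero multilinear polynomial $g$ of degree $d-1$ such that $F_f'\preceq F_fF_g$, that is,
$$a_{n+1}(f)\le\sum_{k=0}^n\binom nk a_k(f)\,a_{n-k}(g),\qquad n\ge0.$$
\end{Lemma}
\begin{proof}
Group the terms of $f$ by their first letter. After renumbering the variables,
$$f=Y_1\,g(Y_2,\dots,Y_d)+Y_2f_2+\dots+Y_df_d,\qquad g\ne0.$$
Fix $T\subset X$ with $|T|=n$ and a letter $x\notin T$.
Let $W_k\subset A/I(f)$ be spanned by the multilinear words in $T\cup\{x\}$ that have at least $k$ letters before $x$.
Then $W_0\supset\dots\supset W_{n+1}=0$ and $\dim W_0=a_{n+1}(f)$.
The quotient $W_k/W_{k+1}$ is spanned by the images of the $\binom nk$ bilinear maps
$$A_B\times A_{T\setminus B}\to W_k/W_{k+1},\quad (u,v)\mapsto uxv,\qquad B\subset T,\ |B|=k.$$
It suffices to show that each map vanishes when $u\in I(f)$ and when $v\in I(g)$,
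for then its image spans a space of dimension at most $a_k(f)a_{n-k}(g)$.

The case $u\in I(f)$ is clear. In the other case we may take $v=b\,g(l_2,\dots,l_d)\,c$ as above, with $b=y_1\cdots y_t$, $y_i\in X$, $t\ge0$. Put
$$l_1=[x,y_1,\dots,y_t]=xb+(\text{words not beginning with }x).$$
For $i\ge2$, the words in $l_i$ are nonempty and do not contain $x$. Therefore
$$u\,f(l_1,\dots,l_d)\,c=uxv+(\text{words with more than $k$ letters before }x).$$
The left side lies in $I(f)$, so the image of $uxv$ lies in $W_{k+1}$.
\end{proof}

\begin{Corr}\label{Cweak}
If $f$ has degree $d$, then $F_f\preceq E_d$.
\end{Corr}
\begin{proof}
If $d=1$, then $X\subset I(f)$ and $F_f=1$.
If $d\ge2$, then $F_f'\preceq F_fF_g\preceq F_fE_{d-1}$ by induction, and Lemma~\ref{Ltower}(1) applies.
\end{proof}

\subsection{Poisson algebras}
Let $P$ be the free algebra on $X$ of a variety of Poisson algebras, and $P_S$ the span of its multilinear monomials in $S$, with $P_\emptyset=K\cdot1$.
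By the Leibniz rule, $P_S$ is spanned by products of Lie monomials whose sets of variables partition $S$.
By the Jacobi identity, a multilinear Lie monomial is a combination of left-normed ones that begin with any prescribed one of its variables.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Over any field, linearization gives a nontrivial multilinear Lie identity of degree at most $m$, see~\cite{Ba}.
Bracketing it with new variables if necessary, we bring it to the form
$$\sum_{\pi\in S_{m-1}}\lambda_\pi\{Y_0,Y_{\pi(1)},\dots,Y_{\pi(m-1)}\}\equiv0,$$
with some $\lambda_\pi\ne0$. Put $f=\sum_\pi\lambda_\pi Y_{\pi(1)}\cdots Y_{\pi(m-1)}$.

Let $P$ be the free algebra of $\WW$. The rule $p\circ y=\{p,y\}$, $y\in X$, makes $P$ a right $A$-module.
By the Jacobi identity, every $l\in L$ acts as the bracket with its image in $P$. Hence $I(f)$ acts as zero.

Let $|T|=n$ and $x\notin T$. In a product of Lie monomials, single out the factor containing $x$, and write it as a combination of left-normed monomials beginning with $x$. This gives
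$$P_{T\cup\{x\}}=\sum_{B\subset T}P_B\cdot(x\circ A_{T\setminus B}),\qquad\text{so}\qquad
c_{n+1}(\WW)\le\sum_{k=0}^n\binom nk c_k(\WW)\,a_{n-k}(f).$$
Thus $G=\CO(\WW,z)$ satisfies $G'\preceq GF_f\preceq GE_{m-1}$ by Corollary~\ref{Cweak}, and $G(0)\le1$.
Lemma~\ref{Ltower}(1) gives $G\preceq E_m$, which is claim (1).

By Lemma~\ref{Ltower}(2), $G(r)\le\exp^{(m-1)}((1+o(1))r)$.
Claim (2) is now Lemma~\ref{Lcoef} with $j=m-2$ and $\sigma=\lambda=1$.
\end{proof}

\begin{Remark}
For a variety $\VV$ of Lie algebras with an identity of degree $m\ge4$, only the term $x\circ A_T$ occurs, so $c_{n+1}(\VV)\le a_n(f)$.
Hence $\CO(\VV,z)\preceq zE_{m-1}(z)$, and Lemma~\ref{Lcoef} gives $c_n(\VV)\le n!\,(1+o(1))^n/(\ln^{(m-3)}n)^n$.
These are the bounds for Lie algebras obtained in~\cite{Pe21} and~\cite{Pe97}, respectively.
\end{Remark}

\section{Solvable Poisson algebras}\label{Ssolv}

\subsection{A nilpotent ideal}
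Let $P$ be any Poisson algebra. Products and powers of subspaces refer to the associative multiplication.
For a Lie ideal $U$ put $U'=\{U,U\}$ and $\gamma_3(U)=\{U',U\}$.
Let $\delta_0=P$, $\delta_{k+1}=\delta_k'$ be the derived series, and put $H=\{P'',P\}$.

\begin{Th}[{Siciliano, Usefi \cite[Theorem 3.3]{SU}}]\label{Tnil}
If $P$ is solvable as a Lie algebra, then $H^N=0$ for some $N$ depending only on the derived length.
\end{Th}

The proof below keeps the descent along the derived series from~\cite{SU}, which has associative predecessors in~\cite{SS,ZS}.
Part (2) of the next lemma is Step~2 of~\cite{SU}, and part (3) is a simpler variant of its Steps 3--5.
The sign argument in part (1) is modelled on arguments familiar from Lie nilpotent associative rings, cf.~\cite{DK}.

\begin{Lemma}\label{Lnil}
For every Lie ideal $U$ of $P$,
$$(1)\ \ \gamma_3(U)^2\subset U''P;\qquad (2)\ \ \{U',P\}^2\subset\gamma_3(U)P;\qquad (3)\ \ (U')^2H\subset\{U',P\}P.$$
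\end{Lemma}
\begin{proof}
Each right side is a Poisson ideal, so in each case we may assume that it is zero.

(1) Let $U''=0$. For $a_i\in U$ put $v=\{a_1,a_2\}$, $w=\{a_4,a_5\}$ and
$$\varphi(a_1,\dots,a_6)=\{v,a_3\}\{w,a_6\}.$$
Both $\{a_3a_6,v\}$ and $\{a_1a_6,a_2,a_3\}$ lie in $U'$, so their brackets with $w$ vanish. Expanding these brackets and using $U''=0$, we get
$$\{a_3,v\}\{a_6,w\}+\{a_6,v\}\{a_3,w\}=0,\qquad
\{a_1,a_2,a_3\}\{a_6,w\}+\{a_6,a_2,a_3\}\{a_1,w\}=0.$$
So $\varphi$ changes sign under the transpositions $(36)$ and $(16)$.
By the symmetry between its two factors, it changes sign under $(34)$. It plainly does so under $(12)$ and $(45)$.
These transpositions generate $S_6$, so $\varphi$ is skew-symmetric.
Interchanging the two factors is an odd permutation, whence $2\varphi=0$.
The Jacobi identity in $a_1,a_2,a_3$ gives $3\varphi=0$. Thus $\varphi=0$.

(2) Let $\{U',U\}=0$. For $a,b\in U$, $v\in U'$ and $x\in P$,
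$$0=\{xb,a,v\}=\{x\{b,a\}+b\{x,a\},v\}=\{x,v\}\{b,a\}.$$
So $\{U',P\}U'=0$, and $\{U',P\}\subset U'$.

(3) Let $\{U',P\}=0$. For $b,c\in U$ and $y\in P$ we have $\{bc,y\}=\{b,cy\}+\{c,by\}\in U$.
Hence, for $a,b\in U$ and $x,y\in P$,
$$\{a,b\}\{x,y\}=\{x\{a,b\},y\}=\{a,xb,y\}-\{b\{a,x\},y\}\in U.$$
So $U'P'\subset U$. Since $U'$ is central, $(U')^2P''=\{U'P',U'P'\}\subset U'$, and then
$(U')^2H=\{(U')^2P'',P\}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tnil}]
The three inclusions give $(U')^8H^4\subset U''P$. For $U=\delta_{k-1}$ this reads $\delta_k^8H^4\subset\delta_{k+1}P$.
Since $H\subset\delta_2$, induction gives $H^{N_k}\subset\delta_kP$ for $k\ge2$, where $N_2=1$ and $N_{k+1}=8N_k+4$.
\end{proof}

\subsection{Codimension growth}
\begin{proof}[Proof of Theorem~\ref{Tpoly}]
Put $\VV=\NN_{s_q}\cdots\NN_{s_1}$ and $\sigma=s_2/s_1$.
Any Lie algebra $M\in\VV$ embeds in the Poisson algebra $K\cdot1\oplus M$ with $M\cdot M=0$ and $1$ central, and this algebra lies in $\PP\VV$.
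So $c_n(\PP\VV)\ge c_n(\VV)$, and Theorem~\ref{TLie} gives the lower bound.

For the upper bound, let $P$ be the free algebra of $\PP\VV$ and choose $N$ with $H^N=0$.
For $|S|=n\ge1$, let $\Lambda_S\subset P_S$ be the span of the multilinear Lie monomials. Put
$$h_n=\dim(\Lambda_S\cap H)\le c_n(\VV),\qquad b_n=\dim\Lambda_S-h_n.$$
The space $\Lambda_S$ is spanned by the monomials $\{x,y_1,\dots,y_{n-1}\}$ with a fixed $x\in S$.
Interchanging two adjacent letters among $y_2,\dots,y_{n-2}$ changes such a monomial by an element of $H$.
Modulo $H$ it is therefore determined by $y_1$ and $y_{n-1}$.
Hence $b_1\le1$ and $b_n\le n(n-1)$ for $n\ge2$. For the exponential generating functions this means
$$b(z)\preceq z+z^2e^z,\qquad h(z)\preceq\CO(\VV,z).$$

In each $\Lambda_S$ choose a basis extending one of $\Lambda_S\cap H$.
The multilinear components of $P$ are spanned by products of these basis elements, one for each block of a set partition.
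A product with $N$ or more factors from $H$ is zero. Counting the remaining products, we obtain
$$\CO(\PP\VV,z)\preceq e^{b(z)}\sum_{k<N}\frac{h(z)^k}{k!}\preceq\exp(z+z^2e^z)\,\big(1+\CO(\VV,z)\big)^N.$$

Fix $\varepsilon>0$ and put $\Phi(r)=\exp^{(q-2)}\big((\sigma+\varepsilon)r^{s_1}\big)$.
For large $r$, Theorem~\ref{TLie} gives $\ln(1+\CO(\VV,r))\le\Phi(r)$.
Also $r+r^2e^r\le\Phi(r)$ for large $r$, because $q\ge3$ and either $s_1\ge2$ or $\sigma\ge1$. So, for large $r$,
$$\ln\CO(\PP\VV,r)\le(N+1)\Phi(r)\le\exp^{(q-2)}\big((\sigma+2\varepsilon)r^{s_1}\big).$$
As $\varepsilon$ is arbitrary, Lemma~\ref{Lcoef} with $j=q-2$ and $\lambda=s_1$ gives the upper bound.
\end{proof}

\end{document}
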